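\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Strictly nef line bundles]
{Strictly nef line bundles and Enoki's injectivity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathfrak H}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
Every nef line bundle on a smooth projective variety can be replaced with a strictly nef one, on a larger variety, without changing the fundamental group, the section ring, or, up to a shift of degree, the cohomology of the adjoint bundles. Semi-positivity is preserved. Hence every projective instance of Enoki's injectivity theorem occurs for a strictly nef line bundle to which Koll\'ar's theorem does not apply. We also construct a simply connected fourfold with a strictly nef semi-positive line bundle which has no effective multiple and for which Kodaira vanishing fails.
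\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{int}

A line bundle is {\em strictly nef} if it has positive degree on every curve. Our main result says that this condition, even on a simply connected variety, excludes none of the behavior which nef line bundles show in injectivity theorems.

\begin{thm}[Main Theorem]\label{main}
Let $Y$ be a smooth projective variety and let $r$ be a positive integer. There exist a smooth projective variety $X$ of dimension $\dim Y+6+r$ with $K_X$ ample, a surjective morphism $f:X\to Y$, a line bundle $M$ on $X$, and a section $\tau$ of $M$ with the following properties.
\begin{itemize}
\item[(i)] The map $f_*:\pi_1(X)\to\pi_1(Y)$ is an isomorphism.
\item[(ii)] $M$ is strictly nef and semi-positive. For every nef line bundle $A$ on $Y$ and every $m\geq 1$, we have $\nu(M^{m}\otimes f^*A)=\nu(A)+6$.
\item[(iii)] For every line bundle $A$ on $Y$ and every $m\geq 0$, the map $s\mapsto\tau^mf^*s$ is an isomorphism
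$$H^0(Y,A)\simeq H^0(X,M^{m}\otimes f^*A).$$
\item[(iv)] For every nef line bundle $A$ on $Y$ and all $m,q\geq 1$, there is an isomorphism
$$H^q(X,K_X\otimes M^{m}\otimes f^*A)\simeq H^{q-r}(Y,K_Y\otimes A).$$
If $A$ and $A\otimes B$ are nef, $s\in H^0(Y,B)$, and $k\geq 0$, then these isomorphisms identify $\times\tau^kf^*s$ with $\times s$.
\end{itemize}
\end{thm}

One triple $(X,M,\tau)$ serves for all $A$. The line bundle $M\otimes f^*A$ is strictly nef if $A$ is nef, and is semi-positive if $A$ is.

Koll\'ar's injectivity theorem \cite{kollar1} concerns semi-ample line bundles, and Enoki's \cite{enoki} concerns semi-positive ones. Fujino proved a relative form of the latter in \cite{fujino}. He asked there how the two theorems are related, and examined the gaps between nef, semi-positive, and semi-ample line bundles. A strictly nef semi-ample line bundle is ample, so Koll\'ar's theorem has no content in positive degrees for strictly nef line bundles. Enoki's theorem behaves in the opposite way.

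\begin{cor}[Reduction to strictly nef line bundles]\label{red}
Let $g:Y\to Y'$ be a morphism of projective varieties with $Y$ smooth. Let $F$ and $L$ be nef line bundles on $Y$ and let $s\in H^0(Y,L)$. In the notation of {\em Theorem \ref{main}}, put
$$F'=M\otimes f^*F,\qquad L'=M\otimes f^*L,\qquad s'=\tau f^*s.$$
Then $F'$ and $L'$ are strictly nef, and for every $q\geq 0$ the homomorphisms
\begin{align*}
\times s&:R^qg_*(K_Y\otimes F)\to R^qg_*(K_Y\otimes F\otimes L),\\
\times s'&:R^{q+r}(gf)_*(K_X\otimes F')\to R^{q+r}(gf)_*(K_X\otimes F'\otimes L')
\end{align*}
are isomorphic. If $F$ and $L$ have smooth metrics with $\sqrt{-1}\Theta(F)\geq 0$ and $\sqrt{-1}(\Theta(F)-\varepsilon\Theta(L))\geq 0$, where $0<\varepsilon\leq 1$, then so do $F'$ and $L'$. No pull-back of $F'$ by a surjective morphism from a projective variety is semi-ample.
\end{cor}

For a nef line bundle $L$, the Kawamata--Viehweg theorem gives $H^q(X,K_X\otimes L)=0$ for $q>\dim X-\nu(L)$. In familiar examples, the cohomology in degree $\dim X-\nu(L)$ comes from subvarieties on which $L$ is trivial or from flat bundles on $X$. It turns out that neither is needed.

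\begin{cor}[Sharpness of Kawamata--Viehweg vanishing]\label{kv}
For all integers $n>\nu\geq 6$, there are a simply connected smooth projective $n$-fold $X$ and a strictly nef semi-positive line bundle $L$ on $X$ such that $\nu(L)=\nu$ and
$$H^{n-\nu}(X,K_X\otimes L^{m})\neq 0\quad\text{for every } m\geq 1.$$
\end{cor}

A variant of the construction removes the fundamental group from Mumford's example \cite[Example I.10.6]{hartshorne}.

\begin{thm}[Simply connected examples of Mumford type]\label{mum}
For every $n\geq 4$, there are a simply connected smooth projective $n$-fold $X$ and a strictly nef semi-positive line bundle $L$ on $X$ with $\nu(L)=3$ which is not numerically equivalent to any effective $\mathbb Q$-divisor. For $m,q\geq 1$, we have
$$\dim H^q(X,K_X\otimes L^{m})=
\begin{cases}1&\text{if } (m,q)=(2,n-3),\\ 0&\text{otherwise.}\end{cases}$$
\end{thm}

Let us compare these statements with earlier work. The main theorem of \cite{fujino} has been extended to arbitrary singular metrics in \cite{matsumura}. Injectivity for simple normal crossing pairs, asked for in \cite[Problem 1.8]{fujino}, is established in \cite{cp} and \cite{ccm}. Koike \cite{koike} showed that a strictly nef line bundle need not be semi-positive.

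The strictly nef examples of Mumford and Subramanian \cite{subramanian} live on varieties with infinite fundamental group. Nagata \cite{nagata} gave strictly nef line bundles without effective multiples on rational surfaces, but we know no semi-positive metrics on them. The anti-canonical bundle of the plane blown up at nine points of a smooth cubic is semi-positive (\cite{brunella}, \cite{cfstz}), but it is effective and is not strictly nef. According to the preprint \cite{openai}, a semi-positive anti-canonical bundle on a projective manifold always has an effective multiple. Theorem \ref{mum} shows that this fails for general semi-positive line bundles on simply connected manifolds.

Our construction uses three known devices: unitary flat bundles as in Mumford's example, complete intersections in a quotient as in the Godeaux--Serre construction \cite{serre}, and the gluing of metrics by a regularized maximum. The new point is to take the join of {\em two} flat bundles over orbifolds. Resolving the zero section of one of them kills its monodromy and makes its metric singular. Near that zero section, however, the maximum of the two norms is the norm of the other bundle, which is smooth there.

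Our results limit what vanishing theorems can say. They are not a structure theorem for semi-positive line bundles, so they answer Fujino's question only in part. In particular, our examples carry flat bundles on a Zariski open set, and we do not know whether every instance of Enoki's theorem has an explanation of this kind.

Section \ref{pre} contains the results we quote and two lemmas on an arithmetic lattice. Section \ref{proof} gives the construction and proves Theorem \ref{main}. The other statements above are proved in Section \ref{app}. Section \ref{examples} contains a further example and a question.

\section{Preliminaries}\label{pre}

\begin{say}[Conventions]
We work over $\mathbb C$. A line bundle is {\em semi-positive} if it has a smooth hermitian metric with semi-positive curvature. We write $\kappa$ for the Iitaka dimension and $\nu$ for the numerical dimension of a nef $\mathbb Q$-line bundle. Both are invariant under pull-back by surjective morphisms of normal projective varieties. The bundle of {\em lines} in a vector bundle $E$ is denoted by $\mathbb P(E)$.
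\end{say}

\begin{say}[Quoted results]\label{known}
We use the following theorems.
\begin{itemize}
\item[(a)] (\cite[Theorem 0.2]{enoki}) Let $L$ be a semi-positive line bundle on a connected compact K\"ahler manifold $X$ and let $s$ be a nonzero section of $L^k$. Then $\times s:H^q(X,K_X\otimes L^m)\to H^q(X,K_X\otimes L^{m+k})$ is injective for all $q\geq 0$ and $m\geq 1$.
\item[(b)] (\cite[Proposition 5.15, Theorem 2.70]{km}) Quotient singularities are rational. If $Z$ is a projective variety with quotient singularities and $D$ is an ample $\mathbb Q$-Cartier Weil divisor, then $H^i(Z,\OO_Z(-D))=0$ for $i<\dim Z$.
\item[(c)] (\cite[Theorem 7.8]{kollar2}) A resolution of a normal analytic space with quotient singularities induces an isomorphism of fundamental groups.
\item[(d)] (\cite[Part II, 1.2 and 5.1]{gm}) Let $Z$ be a smooth locally closed subvariety of a projective space. The inclusion of a general linear section of $Z$ of dimension at least two induces an isomorphism of fundamental groups.
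\end{itemize}
\end{say}

\begin{lem}[General complete intersections]\label{ci}
Let $Z$ be a projective variety with a very ample line bundle $H$. Let $g:D\to B$ be a morphism from a closed subset of $Z$ to a variety, and let $l\geq\max\{\dim B,1\}$. If $X$ is the intersection of $c$ general members of $|H^l|$, then
$$\dim(X\cap g^{-1}(p))\leq\max\{\dim g^{-1}(p)-c,\,0\}$$
for every $p\in B$.
\end{lem}

\begin{proof}
By induction we may assume that $c=1$. The sections of $H^l$ vanishing on a given positive-dimensional subvariety form a subspace of codimension at least $l+1$. Consider the constructible set of pairs $(p,s)$ such that $g^{-1}(p)$ has positive dimension and its intersection with $(s=0)$ has the same dimension. Its fibers over $B$ have codimension greater than $\dim B$ in $H^0(Z,H^l)$. Hence it does not dominate $H^0(Z,H^l)$.
\end{proof}

\begin{say}[A lattice generated by torsion]\label{lattice}
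Fix $b\geq 2$. Let $k$ be a totally real number field of degree $b+1$, and take $\beta\in\OO_k$ which is negative at exactly one real place. The quaternion algebra over $k$ given by $i^2=-1$, $j^2=\beta$, $ij=-ji$ is definite at that place and split at the other real places.

Let $\Gamma_1$ be the group of elements of reduced norm one in the order spanned over $\OO_k$ by $1,i,j,ij$. It is a cocompact irreducible lattice in $\SL_2(\mathbb R)^b$ (see \cite[IV.1]{vigneras}). Each projection $\Gamma_1\to\SL_2(\mathbb R)$ is injective, and the definite place gives an injection
$$\rho:\Gamma_1\to\SU(2).$$

Let $\Gamma\subset\Gamma_1$ be the subgroup generated by the elements of finite order. It is normal, and contains $-1$ and the non-central element $i$. By Margulis's normal subgroup theorem \cite[Chapter IV]{margulis}, a non-central normal subgroup of $\Gamma_1$ has finite index. So $\Gamma$ is again a cocompact irreducible lattice. Since $\Gamma$ is not virtually solvable, $\rho(\Gamma)$ is Zariski dense in $\SL_2(\mathbb C)$.

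Let $\HH$ be the upper half plane. An element of $\Gamma\setminus\{\pm1\}$ is non-central in every factor, so it fixes at most one point of $\HH^b$. We call such points {\em elliptic}. They form a discrete set. Choose a torsion-free normal subgroup $\Gamma'\subset\Gamma$ of finite index, and put
$$S=\Gamma'\backslash\HH^b,\qquad G=\Gamma/\Gamma'.$$
Then $S$ is a smooth projective variety on which $G$ acts.
\end{say}

\begin{lem}\label{curve}
Let $\phi:\Sigma\to S$ be a morphism from a smooth projective curve. If $\rho(\phi_*\pi_1(\Sigma))$ preserves a line in $\mathbb C^2$, then $\phi$ is constant.
\end{lem}

\begin{proof}
A reducible subgroup of $\SU(2)$ is abelian. As $\rho$ is injective, $\phi_*\pi_1(\Sigma)$ is abelian. Its image in each factor $\SL_2(\mathbb R)$ has a common eigenvector, so it fixes a point of $\HH\cup\partial\HH$. The Poincar\'e form has a primitive which is invariant under the stabilizer of this point. Up to a constant, it is $dx/y$ for the point $\infty$, and $d^c\log(1-|z|^2)$ for the origin of the disk. Therefore the pull-back to $\Sigma$ of the K\"ahler form of $S$ is exact, and $\phi$ is constant.
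\end{proof}

The next lemma goes back to Matsushima and Shimura \cite{ms}. We include a short proof.

\begin{lem}\label{flat}
If $\mathcal E$ is a unitary flat bundle on $S$, then $H^j(S,\mathcal E)=0$ for $0<j<b$.
\end{lem}

\begin{proof}
By Hodge symmetry, it suffices to show that there are no nonzero holomorphic $j$-forms with values in $\mathcal E^*$. On $\HH^b$ such a form is a sum of terms $u_I\,dz_I$ with $|I|=j$, where $u_I$ is a vector-valued holomorphic function. The function
$$w=|u_I|^2\prod_{i\in I}(\operatorname{Im}z_i)^2$$
is $\Gamma'$-invariant, so it attains its maximum at some point $z^0$. By the maximum principle, it is constant on $\{z_i=z_i^0\text{ for } i\in I\}$. The $\Gamma'$-orbit of this set is dense because $\Gamma'$ is irreducible and $j<b$. Thus $w$ is constant. Polarization gives
$$\langle u_I(z),u_I(z')\rangle=w\prod_{i\in I}\frac{-4}{(z_i-\overline{z'_i})^{2}}.$$
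As $z'$ varies, the left hand side spans a finite-dimensional space of functions of $z$. Since $I\neq\emptyset$, this forces $w=0$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

We keep the notation of \ref{lattice} and treat two cases together. Case I gives Theorem \ref{mum}, and Case II gives Theorem \ref{main}.

\begin{say}[Two cones]\label{cones}
We define a representation $V$ of $\SL_2(\mathbb C)$, a cone $C\subset V\oplus V$, and integers $d$, $e$.
\begin{itemize}
\item[I.] $V=\mathbb C^2$, $C=V\oplus V$, $d=3$, and $e=2$.
\item[II.] $V$ is the space of $2\times2$ matrices with the action by left multiplication, $C=\{\det v_1=\det v_2\}$, $d=6$, and $e=3$.
\end{itemize}
The projectivization $Q$ of $C$ is $\mathbb P^3$ or a smooth quadric in $\mathbb P^7$. So $\dim Q=d$ and $K_Q=\OO_Q(-2e)$. We put
$$J_m=H^0(Q,\OO_Q(2m))^{\SL_2\times\SL_2}\qquad(m\in\mathbb Z).$$
In Case I, $J_0=\mathbb C$ and $J_m=0$ for $m\neq0$. In Case II, the ring of invariants of $V\oplus V$ is $\mathbb C[\det v_1,\det v_2]$. Hence $J_m=\mathbb C\delta^m$ for $m\geq 0$, where $\delta=\det v_1=\det v_2$.
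\end{say}

\begin{say}[The join]\label{join}
Let $\Gamma$ act on $V$ through $\rho$. We put
$$E=\Gamma'\backslash(\HH^b\times V),\qquad N=E/G=\Gamma\backslash(\HH^b\times V).$$
Then $E$ is a unitary flat bundle on $S$, and $N$ is a quasi-projective variety. Since $\SU(2)$ acts freely on $V\setminus\{0\}$, the complement $N^*$ of the zero section of $N$ is smooth.

Scalar multiplication on $V$ induces an action of $T=\mathbb C^*/\{\pm1\}$ on $N$, because $-1\in\Gamma$. We identify $T$ with $\mathbb C^*$ by $\lambda\mapsto t=\lambda^2$. The stabilizer in $T$ of $[z,v]\in N^*$ is trivial unless $z$ is elliptic.

Let $\mu:\widetilde N\to N$ be a $T$-equivariant resolution, obtained by blowing up invariant centers, which is an isomorphism over $N^*$. Let $Z\subset\widetilde N$ be the inverse image of the zero section. We define
\begin{align*}
U'&=(\Gamma\times\Gamma)\backslash\bigl(\HH^b\times\HH^b\times(C\setminus\{0\})\bigr)\subset N\times N,\\
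U&=(\mu\times\mu)^{-1}(U')\subset(\widetilde N\times\widetilde N)\setminus(Z\times Z).
\end{align*}

Consider a point $(x_1,x_2)\in U$ with $x_2\in N^*$, and use $(z_2,v_2)$ as coordinates near $x_2$. In Case I, $U$ is open in $\widetilde N\times\widetilde N$. In Case II, it is defined by $\det(x_1)=\det v_2$, and $\det$ has no critical points on $V\setminus\{0\}$. In both cases,
\begin{equation}\label{sub}
U\text{ is smooth and }(x_1,z_2)\text{ is a submersion near this point.}
\end{equation}
The same holds with the factors exchanged. In particular, the connected open set $U^*=U\cap(N^*\times N^*)$ is dense in $U$. So $U\to U'$ is a resolution of the quotient singularities of $U'$.

Let $E_1$ and $E_2$ be the two pull-backs of $E$ to $S\times S$, and let $P\subset\mathbb P(E_1\oplus E_2)$ be the flat bundle with fiber $Q$. The diagonal action of $T$ on $U'$ has finite stabilizers, and
$$U'\to\overline P:=P/(G\times G)$$
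is its geometric quotient. This morphism is affine, so all points of $U'$ are stable for the pull-back of an ample line bundle. The morphism $U\to U'$ has a $T$-linearized relatively ample line bundle. By \cite[Proposition 2.18]{git}, all points of $U$ are then stable for a suitable linearization. Hence there is a quasi-projective geometric quotient
$$\pi:U\to W,$$
and $\pi$ is affine.

Let $\ell$ be the function $|v|^4$ on $\widetilde N$. It is proper, and $\ell(tx)=|t|^2\ell(x)$. The compact set $\{\max(\ell(x_1),\ell(x_2))=1\}\subset U$ maps onto $W$. Thus $W$ is a projective variety of dimension $2b+d$ with quotient singularities, and $W\to\overline P$ is birational.

Let $U^0\subset U$ be the locus where $T$ acts freely, and put $W^0=U^0/T$. It is smooth. By (\ref{sub}) and the discreteness of the elliptic points, the complements of $U^0$ and $W^0$ have codimension at least $b$.

We write $\OO_W(m)$ for the part of $\pi_*\OO_U$ of weight $m$. It is a reflexive sheaf which restricts to the line bundle $\OO_{W^0}(1)^{m}$ on $W^0$. For sufficiently divisible $m$, it is the pull-back of a line bundle on $\overline P$ whose pull-back to $P$ is $\OO_P(2m)$. The flat metrics give $\OO_P(1)$ semi-positive curvature of constant rank $d$. Therefore $\OO_W(1)$ is nef of numerical dimension $d$.
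\end{say}

The next four propositions describe the topology, the metric, the curves, and the cohomology of $W$.

\begin{prop}\label{pi1}
$W^0$ is simply connected.
\end{prop}

\begin{proof}
The map $U^0\to W^0$ is a principal $T$-bundle, and $U\setminus U^0$ has codimension at least two. So it suffices to prove that $U$ is simply connected.

The manifold $C\setminus\{0\}$ is homotopy equivalent to $S^7$ in Case I, and to the Stiefel manifold of $2$-frames in $\mathbb R^8$ in Case II. It is simply connected, and its subsets $(v_1=0)$ and $(v_2=0)$ have codimension at least two. Hence $\pi_1(U^*)=\Gamma\times\Gamma$, and this group surjects onto $\pi_1(U)$. By symmetry and the definition of $\Gamma$, we only have to kill $(\gamma,1)$ when $\gamma$ has finite order.

Such a $\gamma$ fixes a point $z\in\HH^b$. Let $O\subset N$ be the image of a small ball around $(z,0)$ which is invariant under the stabilizer of $z$. Then $O$ is contractible, so $\mu^{-1}(O)$ is simply connected by \ref{known}(c). The open subset $O\cap N^*$ contains a loop representing $\gamma$.

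In Case I, we map $\mu^{-1}(O)$ to $U$ by $x\mapsto(x,x_2)$ with a fixed $x_2\in N^*$. In Case II, we choose a holomorphic section $\sigma$ of the submersion $\det:N^*\to\mathbb C$ over a disk around $0$. After shrinking $O$, we use the map $x\mapsto(x,\sigma(\det x))$. In both cases the loop is sent to a loop in $U^*$ which represents the conjugacy class of $(\gamma,1)$ and is null-homotopic in $U$.
\end{proof}

\begin{prop}\label{metric}
The line bundle $\OO_{W^0}(1)$ is semi-positive.
\end{prop}

\begin{proof}
Let $\chi:\mathbb R^2\to\mathbb R$ be a regularized maximum (see \cite[I.5.18]{demailly}). It is smooth, convex, and non-decreasing in each variable. It satisfies $\chi(a_1+c,a_2+c)=\chi(a_1,a_2)+c$, and equals $\max(a_1,a_2)$ when $|a_1-a_2|\geq 1$.

The function $\log\ell$ is smooth and plurisubharmonic on $N^*$, and tends to $-\infty$ along $Z$. Hence
$$\Phi(x_1,x_2)=\chi(\log\ell(x_1),\log\ell(x_2))$$
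is smooth and plurisubharmonic on $U^*$. Near a point of $U$ with $x_1\in Z$, we have $x_2\in N^*$ and $\Phi=\log\ell(x_2)$. The same holds with the factors exchanged. So $\Phi$ is smooth and plurisubharmonic on the whole of $U$.

Since $\Phi(tx)=\Phi(x)+\log|t|^2$, the function $|u|^2e^{-\Phi}$ is $T$-invariant for every function $u$ of weight one. This defines the required metric.
\end{proof}

Let $D_1,D_2\subset W$ be the images of the sets $(x_1\in Z)$ and $(x_2\in Z)$. Taking the class of the other coordinate defines morphisms
$$g_j:D_j\to N^*/T=\mathbb P(E)/G\qquad(j=1,2).$$
They factor through $\overline P$, and their fibers have dimension at most $\dim Z\leq b+3$.

\begin{prop}\label{null}
Every curve on $W$ on which $\OO_W(1)$ has degree zero lies in a fiber of $g_1$ or $g_2$.
\end{prop}

\begin{proof}
The morphism $W\to\overline P$ is an isomorphism outside $D_1\cup D_2$. So the assertion holds for the curves which it contracts.

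For any other curve of degree zero, let $\Sigma$ be the normalization of a curve in $P$ lying over its image in $\overline P$. Then $\OO_P(-1)|_\Sigma$ is a subbundle of degree zero of the unitary flat bundle $(E_1\oplus E_2)|_\Sigma$. Its second fundamental form vanishes, so it is a flat subbundle. If its projection to $E_j$ is nonzero, the monodromy of $E_j|_\Sigma$ preserves a line in $V$, and hence a line in $\mathbb C^2$. By Lemma \ref{curve}, the $j$-th projection $\Sigma\to S$ is then constant.

This cannot happen for both $j$, because $\OO_Q(1)$ is ample. So we may assume that the projection to $E_1$ is zero. Then the second map $\Sigma\to S$ is constant, and the flat subbundle is a constant line in a fiber of $E$. Thus the curve lies in a fiber of $g_1$.
\end{proof}

\begin{prop}\label{cohW}
Let $m\geq 1$ and $i<b+d$. Then $H^i(W,\OO_W(-m))=0$ for $i\neq d$, and
$$H^d(W,\OO_W(-m))\simeq J_{m-e}^*.$$
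In Case {\em II}, multiplication by $\delta$ on the left is dual to multiplication by $\delta$ on $\bigoplus_m J_m$.
\end{prop}

\begin{proof}
The group $H^i(W,\OO_W(-m))$ is the part of weight $-m$ of the algebraic cohomology $H^i(U,\OO_U)$. The latter equals $H^i(U',\OO_{U'})$ since $U'$ has rational singularities. Therefore
\begin{align*}
H^i(W,\OO_W(-m))&=H^i(P,\OO_P(-2m))^{G\times G}\\
&=H^{i-d}(S\times S,\mathcal E_m)^{G\times G}.
\end{align*}
Here $\mathcal E_m$ is the unitary flat bundle associated to the representation
$$H^d(Q,\OO_Q(-2m))\simeq H^0(Q,\OO_Q(2m-2e))^*$$
of $\SL_2\times\SL_2$, and we used that $\OO_Q(-2m)$ has no other cohomology.

The bundle $\mathcal E_m$ is a direct sum of exterior tensor products of unitary flat bundles on $S$. By Lemma \ref{flat} and the K\"unneth formula, it has no cohomology in degrees $1,\dots,b-1$. Its holomorphic sections are flat. Thus $H^0(S\times S,\mathcal E_m)^{G\times G}$ is the space of $\Gamma\times\Gamma$-invariants of the above representation. This is $J_{m-e}^*$ by Zariski density and complete reducibility. All these identifications commute with multiplication by $\delta$.
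\end{proof}

\begin{prop}\label{cohX}
Let $Y$ be a smooth projective variety. Let $X\subset W^0\times Y$ be a smooth projective variety of dimension $n<b$ which is a complete intersection in $W\times Y$ of sections of an ample line bundle $H$. Let $f:X\to Y$ be the projection, let $\OO_X(1)$ be the pull-back of $\OO_{W^0}(1)$, and put $r=n-\dim Y-d$. Then, for every nef line bundle $A$ on $Y$ and all $m,q\geq1$,
$$H^q(X,K_X\otimes\OO_X(m)\otimes f^*A)\simeq J_{m-e}\otimes H^{q-r}(Y,K_Y\otimes A).$$
This is compatible with homomorphisms between nef line bundles on $Y$ and, in Case {\em II}, with multiplication by $\delta$.
\end{prop}

\begin{proof}
Put $\mathcal F=\OO_W(-m)\boxtimes A^{-1}$. The Koszul resolution of $\OO_X$ remains exact after tensoring with $\mathcal F$. Indeed, $\mathcal F$ is invertible near $X$, and the resolution is locally split away from $X$. By \ref{known}(b),
$$H^i(W\times Y,\mathcal F\otimes H^{-j})=0$$
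for $j\geq1$ and $i<\dim(W\times Y)$. Hence the restriction
$$H^i(W\times Y,\mathcal F)\to H^i(X,\mathcal F|_X)$$
is bijective for $i<n$. By Proposition \ref{cohW} and the K\"unneth formula, its source is $J_{m-e}^*\otimes H^{i-d}(Y,A^{-1})$. We put $i=n-q$ and apply Serre duality on $X$ and on $Y$. Each step is compatible with the multiplication maps.
\end{proof}

\begin{say}[Choice of $X$]\label{choice}
Given $Y$ and $r\geq 1$, we put
$$n=\dim Y+d+r,\qquad b=n+1,\qquad c=2b-r.$$
Let $H$ be a sufficiently high power of a very ample line bundle on $W\times Y$, and let $X$ be the intersection of $c$ general members of $|H|$. Then $\dim X=n<b$. So $X$ is contained in $W^0\times Y$, and it is smooth and connected. By adjunction, $K_X$ is ample. By \ref{known}(d) and Proposition \ref{pi1}, the projection $f:X\to Y$ induces an isomorphism of fundamental groups.

The line bundle $\OO_X(1)$ is semi-positive by Proposition \ref{metric}. By Proposition \ref{null}, a curve on $W\times Y$ of degree zero for $\OO_W(1)$ lies in a fiber of one of the morphisms
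$$W\times Y\to W,\qquad D_j\times Y\to\mathbb P(E)/G\quad(j=1,2).$$
These fibers have dimension at most
$$b+3+\dim Y<b+1+d+\dim Y=c.$$
By Lemma \ref{ci}, each of them meets $X$ in a finite set. Therefore $\OO_X(1)$ is strictly nef.

If $A$ is nef and $m\geq1$, then $\OO_W(m)\boxtimes A$ has numerical dimension $d+\nu(A)<n$. Since $X$ is cut out by ample divisors, we obtain
$$\nu(\OO_X(m)\otimes f^*A)=d+\nu(A).$$

Finally, we apply Lemma \ref{ci} to $W\times Y\to Y$ and, in Case II, to $(\delta=0)\times Y\to Y$. It follows that every fiber of $f$ has dimension $d+r$, so $f$ is flat and surjective. In Case II, $\delta$ does not vanish identically on any fiber.
\end{say}

\begin{proof}[Proof of {\em Theorem \ref{main}}]
We take $X$ as in \ref{choice} in Case II, and put $M=\OO_X(3)$ and $\tau=\delta^3$. Properties (i) and (ii) were checked in \ref{choice}. Property (iv) is Proposition \ref{cohX}, since $J_{3m-3}=\mathbb C\delta^{3m-3}$ for $m\geq 1$.

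We derive (iii) from Enoki's theorem. A general fiber $X_y$ of $f$ is a smooth connected complete intersection in $W$. Proposition \ref{cohX}, with a point in place of $Y$, gives
$$H^r(X_y,K_{X_y}\otimes M^k)\simeq\mathbb C\quad\text{for every } k\geq 1.$$
By \ref{known}(a), the linear map
$$H^0(X_y,M^m)\to\Hom\bigl(H^r(K_{X_y}\otimes M),H^r(K_{X_y}\otimes M^{m+1})\bigr)\simeq\mathbb C$$
is injective. So $H^0(X_y,M^m)$ is spanned by $\tau^m$.

It follows that every section of $M^m\otimes f^*A$ can be written as $\tau^mf^*s$ with a rational section $s$ of $A$. Every fiber of $f$ contains a point where $\tau\neq0$, and $f^*s$ is regular there. Since $f$ is flat, $s$ is regular on $Y$.
\end{proof}

\section{Corollaries and applications}\label{app}

\begin{proof}[Proof of {\em Corollary \ref{red}}]
Let $H'$ be a very ample line bundle on $Y'$. We apply Theorem \ref{main}(iv) to $F\otimes g^*H'^{\,l}$ with $m=1$, and to $F\otimes L\otimes g^*H'^{\,l}$ with $m=2$. Summing over $l\geq 0$, we obtain isomorphisms of graded modules over $\bigoplus_lH^0(Y',H'^{\,l})$ which identify $\times s'$ with $\times s$. By Serre's vanishing theorem, the coherent sheaves associated to these modules are the higher direct images in the statement.

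For the product metrics we have $\sqrt{-1}\Theta(F')\geq0$ and
$$\Theta(F')-\varepsilon\Theta(L')=(1-\varepsilon)\Theta(M)+f^*(\Theta(F)-\varepsilon\Theta(L)).$$
This gives the curvature conditions. By (ii) and (iii),
$$\kappa(F')=\kappa(F)\leq\nu(F)=\nu(F')-6,$$
whereas $\kappa=\nu$ for a semi-ample line bundle. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of {\em Corollary \ref{kv}}]
We apply Theorem \ref{main} to $Y=\mathbb P^{\nu-6}$ and $r=n-\nu$, and put $L=M\otimes f^*K_Y^{-1}$. Then
$$H^{r}(X,K_X\otimes L^m)\simeq H^0(Y,K_Y^{1-m})\neq0$$
for every $m\geq1$.
\end{proof}

\begin{proof}[Proof of {\em Theorem \ref{mum}}]
We use \ref{choice} in Case I, where $Y$ is a point and $r=n-3$. Then $X$ is simply connected, and $L=\OO_X(1)$ is strictly nef and semi-positive with $\nu(L)=3$. Proposition \ref{cohX} gives the stated dimensions, since $e=2$ and only $J_0$ is nonzero.

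A nonzero section of $L^k$ with $k\geq 1$ would give, by \ref{known}(a), an injection
$$\mathbb C\simeq H^{n-3}(X,K_X\otimes L^2)\to H^{n-3}(X,K_X\otimes L^{2+k})=0.$$
So there is no such section. Since $X$ is simply connected, numerically equivalent line bundles on $X$ are isomorphic. Hence $L$ is not numerically equivalent to an effective $\mathbb Q$-divisor.
\end{proof}

\section{Examples: strictly nef line bundles without injectivity}\label{examples}

Theorem \ref{main} also transfers failures of injectivity. The next example shows that semi-positivity in Enoki's theorem cannot be replaced by strict nefness together with simple connectedness.

\begin{ex}
Let a lattice $\Lambda\subset\mathbb C$ act on $\mathbb C\times\mathbb P^1$ by $(z,w)\mapsto(z+\lambda,w+\bar\lambda)$. The quotient $Y_0$ is the ruled surface of \cite[Example 1.7]{dps}, and the section $D=(w=\infty)$ is nef. By \cite[Example 5.1]{fujino}, the space
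$$\Xi=H^1(Y_0,K_{Y_0}\otimes\OO(2D))$$
is one-dimensional and maps to zero in $H^1(Y_0,K_{Y_0}\otimes\OO(3D))$.

Put $Y_1=Y_0\times Y_0$ and $\Delta=D\times Y_0+Y_0\times D$. Let $\iota$ be the involution of $Y_1$ acting by $(z,w)\mapsto(-z,-w)$ on both factors. Its fixed points are isolated. The variety $Y_1/\iota$ is the quotient of $(\mathbb C\times\mathbb P^1)^2$ by a properly discontinuous group generated by involutions with fixed points. So it is simply connected by \cite{armstrong}. A projective resolution $Y$ of $Y_1/\iota$ is simply connected by \ref{known}(c).

The divisor $2\Delta$ descends to an effective Cartier divisor on $Y_1/\iota$. Its pull-back defines a nef line bundle $A$ on $Y$ with a section $s$. We have
$$H^2(Y,K_Y\otimes A^m)=H^2(Y_1,K_{Y_1}\otimes\OO(2m\Delta))^{\iota}.$$
The involution acts on $\Xi$ by a sign, so it acts trivially on the K\"unneth summand $\Xi\otimes\Xi$. This summand is killed by $\times s$.

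We apply Theorem \ref{main} with $r=1$. It gives a simply connected variety $X$ of dimension $11$ and a strictly nef line bundle $L=M\otimes f^*A$ such that
$$\times\tau f^*s:H^3(X,K_X\otimes L)\to H^3(X,K_X\otimes L^2)$$
is not injective. In particular, $L$ is not semi-positive.
\end{ex}

In Corollary \ref{kv}, the dimension of $H^{n-\nu}(X,K_X\otimes L^m)$ grows like $m^{\nu-6}$. So our construction leaves room for an asymptotic form of Kodaira's vanishing theorem, which we have not been able to prove.

\begin{ques}
Let $L$ be a strictly nef line bundle on a smooth projective variety $X$. Is $\dim H^q(X,K_X\otimes L^m)=o(m^{\nu(L)})$ for every $q\geq1$?
\end{ques}

\end{document}
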